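\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Sm}{\mathrm{Sm}}
\newcommand{\sm}{\mathrm{sm}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\wH}{\widehat{H}}
\newcommand{\wN}{\widehat{N}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\hocolim}{hocolim}

\begin{document}
\title{Motivic Steenrod operations in characteristic $p$\\ from Weil restriction}
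\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

Over a field of characteristic different from $p$, the reduced power operations on mod $p$ motivic cohomology are due to Voevodsky \cite{Voe}, and Brosnan \cite{Bro} obtained them on Chow groups by equivariant intersection theory. Both follow Steenrod: take the $p$th external power of a cycle, equivariantly for permutations of the factors, and restrict it to the diagonal. In characteristic $p$ the classifying space of $\Z/p$ is $\A^1$-contractible, and this recipe yields only the $p$th power.

After partial results of Haution \cite{Hau}, Primozic \cite{Pri} constructed operations in characteristic $p$ from a splitting theorem of Frankland and Spitzweck \cite{FrSp}. He proved the $p$th power and instability properties and, on Chow groups, the Cartan formula and the Adem relations. Annala and Elmanto \cite{AE} streamlined the method by using an infinitely ramified base, and obtained the relations in all bidegrees. Both proofs start from Voevodsky's operations and relations in characteristic $0$. They transport these by means of Spitzweck's motivic cohomology spectrum in mixed characteristic and a purity theorem for it. Bachmann and Hopkins \cite{BH} have recently determined all operations in characteristic $p$, through normed structures and the homology of $\PP^1$-loop spaces.

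We give a direct proof of Primozic's theorem, stated below as Theorem \ref{T:main}. It assumes no Steenrod operations in any characteristic and no motivic theory over a mixed characteristic base. Its deepest input is the comparison of motivic cohomology with higher Chow groups over $\F_p$. Characteristic $0$ occurs only in Section \ref{S:spec}, where the finished operations are compared with Voevodsky's.

The idea is to repair Steenrod's recipe. The equation $\epsilon^p-\lambda^{p-1}\epsilon=s$ defines a cover of the $(\lambda,s)$-plane which is \'etale for $\lambda\neq0$ and inseparable for $\lambda=0$. The Weil restriction of a smooth variety $Y$ along this cover is a twisted form of $Y^p$ for $\lambda\ne0$, and its fibre at the origin is the space $JY$ of $(p-1)$-jets. The external power of a cycle lives over $\lambda\neq0$. Its extension across $\lambda=0$ is unique up to transfers from the cover, because a map from the spectrum of a field to $Y$ factors through the smooth locus of a subvariety (Lemma \ref{L:key}). Transfers vanish mod $p$ at the origin. So we can restrict, $\Gm$-equivariantly, to the constant jets $e:Y\to JY$, and this is the total operation. For a subvariety $Z$ of codimension $n$ the result is
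\[
\sum_i P^i([Z])\,(-t^{p-1})^{n-i}=e^*\big[\,\overline{JZ^{\sm}}\,\big]\quad\text{in } CH^*_{\Gm}(Y)/p=(CH^*(Y)/p)[t].
\]
The Adem relations then express the symmetry of jets in two variables.

Several ingredients come from earlier work. Away from the characteristic, powers of a variety are degenerated to cones in \cite[Chapter XI]{EKM} and by Boisvert \cite{Boi}. Annala and Elmanto \cite[Remark 1.3]{AE} suggest that the operations should come from a flat norm for $\mu_p$, and leave its construction open. Our cover is the Tate--Oort degeneration of $\Z/p$ to $\alpha_p$ \cite{TO}. The resolution of an Eilenberg--MacLane space by cycles with supports and the deduction of instability are Voevodsky's \cite[Sections 3 and 9]{Voe}, and the last step in the proof of the Adem relations is that of Bullett and Macdonald \cite{BM}. We do not reprove the further results of \cite{AE} and \cite{BH}, nor do we identify our maps of spectra with the earlier ones. The applications in \cite{Pri} to degree formulas and quadratic forms use only the properties in Theorem \ref{T:main}.

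\section{Prior results on motivic cohomology and setup}

We write $\Sm_k$ for a small model of the category of smooth quasi-projective $k$-schemes. All cycles, motives and cohomology groups have coefficients in $\F_p$, and $\Ch^n=CH^n/p$. The following statement collects the results of \cite{Pri} that we prove.

\begin{theorem}\label{T:main}
For every field $k$ of characteristic $p$ there are morphisms
\[
P^i:H\F_p\to\Sigma^{2i(p-1),i(p-1)}H\F_p\qquad(i\ge0)
\]
in $SH(k)$, compatible with extension of $k$, such that $P^0=\mathrm{id}$ and the following hold.
\begin{enumerate}
\item $P^n(x)=x^p$ for every class $x$ of bidegree $(2n,n)$ on a motivic space.
\item $P^n(x)=0$ for every class $x$ of bidegree $(i,j)$ on a motivic space with $n>i-j$ and $n\ge j$.
\item $P^m(xy)=\sum_{i+j=m}P^i(x)P^j(y)$ for $X\in\Sm_k$ and $x,y\in\Ch^*(X)$.
\item For $X\in\Sm_k$, $x\in\Ch^*(X)$ and $a<pb$,
\[
P^aP^b(x)=\sum_{j=0}^{\lfloor a/p\rfloor}(-1)^{a+j}\binom{(p-1)(b-j)-1}{a-pj}P^{a+b-j}P^j(x).
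\]
\item Specialization of Chow groups over an unramified discrete valuation ring carries Voevodsky's operations in characteristic $0$ to the $P^i$. In particular, the two agree on split flag varieties.
\end{enumerate}
\end{theorem}

It is enough to construct the $P^i$ and prove (1)--(4) over $\F_p$. Indeed, pullback from $\F_p$ to $k$ preserves $H\F_p$ and the Eilenberg--MacLane spaces \cite[Theorem 2.11]{HKO}, and we define the operations over $k$ by pullback. Part (1) is an identity on an Eilenberg--MacLane space, and (2) will follow from (1) over any field. Parts (3) and (4) pass to $k$ because finitely many classes on a smooth $k$-scheme are always pulled back from a smooth $\F_p$-scheme. \emph{Until Section \ref{S:spec} we take $k=\F_p$.}

We use homotopy invariance, the projective bundle formula and the suspension isomorphisms freely. The other facts that we need are listed next. For (1) and (2) see \cite{Blo}, \cite[Lectures 16, 17 and 19]{MVW} and \cite[Theorems 2.1 and 3.1]{Voe}, and for products also \cite{KY}. Part (3) is \cite[Proposition 3.8]{Voe}. Let $K_n(S)$ be the group of codimension $n$ cycles on $S\times\A^n$ whose support is quasi-finite over $S\in\Sm_k$.

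\begin{theorem}\label{T:facts}\leavevmode
\begin{enumerate}
\item The pointed presheaf $K_n$ represents $H^{2n,n}$ in the motivic homotopy category, and products of cycles induce the cup product. On the small Zariski site of $X\in\Sm_k$, the inclusion of $K_n(-\times\Delta^\bullet)$ in Bloch's simplicial group $z^n(-\times\A^n,\bullet)$ is a local equivalence.
\item For $X$ equidimensional and $C\subset X$ closed, this inclusion induces isomorphisms
\[
H^{i,m}_C(X)\cong CH_{\dim X-m}(C,2m-i;\F_p).
\]
They respect localization sequences and the pullback and product of cycles. The transfer along a finite flat map in $\Sm_k$ corresponds to pushforward of cycles.
\item For $n>0$, the group $\widetilde H^{2n,n}(K_n)$ is generated by the universal class $\iota_n$.
\end{enumerate}
\end{theorem}

A \emph{diagram with supports} is a functor $X:I\to\Sm_k$ on a small category, together with closed subsets $C_\alpha\subset X_\alpha$ whose complements form a subdiagram. Its motive is the homotopy colimit in $DM^{\mathrm{eff}}(k,\F_p)$ of the presheaves with transfers
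\[
L_{C_\alpha}(X_\alpha)=\F_{p,\mathrm{tr}}(X_\alpha)/\F_{p,\mathrm{tr}}(X_\alpha-C_\alpha),
\]
and $H^{i,m}_C(X)$ is the group of maps from this motive to $\F_p(m)[i]$. Without supports, this is the cohomology of the space $\hocolim X$. It is computed by a homotopy limit over $I$, so vanishing and bijectivity in a given weight can be checked term by term. If all $C_\alpha$ have codimension $\ge m$, then by Theorem \ref{T:facts}(2) the weight $m$ cohomology of each term lies in degree $2m$. A class in $H^{2m,m}_C(X)$ is then just a system of codimension $m$ cycles supported on the $C_\alpha$ and compatible with pullback.

Put $G=\Gm$. If $G$ acts on a diagram $X$, let $X_G$ be the diagram of the schemes $(X_\alpha\times(\A^r-0))/G$ for $\alpha\in I$ and $r\geq1$. For a single scheme, $H^{2*,*}(X_G)$ is the equivariant Chow ring $\Ch^*_G(X)$ of \cite{EG}. For a trivial action, $H^{*,*}(X_G)=H^{*,*}(X)[t]$ with $t$ of bidegree $(2,1)$. We set
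\[
d=-t^{p-1}.
\]

Finally, consider the finite flat map of degree $p$
\[
q:U=\Spec k[\lambda,\epsilon]\longrightarrow B=\Spec k[\lambda,s],\qquad s=\epsilon^p-\lambda^{p-1}\epsilon .
\]
It is $G$-equivariant when $\lambda,\epsilon,s$ have weights $1,1,p$. For a $B$-scheme $T$ we put $T'=T\times_BU$ and again write $q:T'\to T$. For a quasi-projective $k$-scheme $Y$, the \emph{Weil restriction} $RY$ is the $B$-scheme with
\[
\Hom_B(T,RY)=\Hom_k(T',Y).
\]
It exists and is quasi-projective. The functor $R$ preserves products, open immersions and closed immersions. If $Y$ is smooth and equidimensional, then $RY$ is smooth over $B$ of relative dimension $p\dim Y$. See \cite[Section 7.6]{BLR} and \cite[Section A.5]{CGP}. The group $G$ acts on $RY$, and the constant maps give an equivariant morphism $\delta:Y\times B\to RY$.

The fibre of $RY$ at the origin is the jet scheme $JY=\Map(\Spec k[\epsilon]/(\epsilon^p),Y)$. Let $e:Y\to JY\subset RY$ be the restriction of $\delta$. Let $R^\circ Y$ and $U^\circ$ be the loci $\lambda\ne0$, and let $R_0Y$ be the locus $\lambda=0$. Over $\lambda\neq0$, the map $q$ is a $\Z/p$-torsor under $\epsilon\mapsto\epsilon+\lambda$. Over $\lambda=0$, it is a torsor under $\alpha_p=\Spec k[\epsilon]/(\epsilon^p)$. Hence there are $G$-equivariant identifications
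\begin{equation}\label{E:fibres}
(R^\circ Y)'=Y^p\times U^\circ,\qquad (R_0Y)'=JY\times\A^1 .
\end{equation}
If $Y$ is smooth and irreducible, then $JY$ is a bundle of affine spaces over $Y$, so $JY$ and $R_0Y$ are irreducible.

\section{Total power of a family of cycles}

In this section, we extend the external power of a cycle from $R^\circ Y$ to $RY$ and restrict it along $e$.

A point $v\in RY$ gives a map $v'\to Y$. For $W\subset Y$ closed, let $W^\sharp$ be the set of $v$ for which the image of this map lies in $W$. The set $W^\sharp$ is $G$-invariant. It is closed, since its complement is the image of an open set under the flat map $q$. If $f^{-1}W_2\subset W_1$, then $(Rf)^{-1}W_2^\sharp\subset W_1^\sharp$.

For $v\in R_0Y$ we have $v'=\Spec k(v)[\epsilon]/(\epsilon^p-s)$. Call $v$ \emph{split} if $s$ is a $p$th power in $k(v)$. In that case $v'$ is a single point of length $p$ with residue field $k(v)$.

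\begin{lemma}\label{L:key}
Let $Y\in\Sm_k$, let $W\subset Y$ be closed of codimension $\ge n$, and let $v\in W^\sharp\cap R_0Y$ be a point which is not split. Then $v$ has codimension $\ge pn$ in $R_0Y$. If equality holds, then $v$ is the generic point of $R_0Z^{\sm}$ for a component $Z$ of $W$ of codimension $n$.
\end{lemma}

\begin{proof}
Here $v'$ is the spectrum of a field, so it maps to the generic point of a subvariety $Z\subset W$. As $k$ is perfect, the map factors through the smooth locus $Z^{\sm}$. Thus $v$ lies in $R_0Z^{\sm}$, which is irreducible of codimension $p\codim Z\ge pn$ in $R_0Y$.
\end{proof}

We next define cohomology modulo transfers. Let $q:X'\to X$ be a map of diagrams in $\Sm_k$ which is pulled back from $U\to B$ or from $U_G\to B_G$. Let $C$ be supports on $X$ and put $C'=q^{-1}C$. The transposed graph $q^t$ is a finite correspondence. Since $q$ is flat, $q^t$ commutes with base change as a correspondence. We can therefore take the homotopy colimit of the two-term complexes
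\[
L_{C_\alpha}(X_\alpha)\xrightarrow{\ q^t\ }L_{C'_\alpha}(X'_\alpha),
\]
placed in degrees $0$ and $1$. Denote its motivic cohomology by $\wH^{*,*}_C(X)$. Three properties follow from the definition.
\begin{enumerate}
\item[(a)] The groups $\wH$ satisfy excision and localization, and there is a natural long exact sequence
\[
\cdots\to H^{i,m}_{C'}(X')\xrightarrow{q_*}H^{i,m}_C(X)\to\wH^{i,m}_C(X)\to H^{i+1,m}_{C'}(X')\to\cdots .
\]
\item[(b)] The cup product extends to $\wH_{C_1}(X)\otimes H_{C_2}(X)\to\wH_{C_1\cap C_2}(X)$. This is because $q$ is the base change of $q\times\mathrm{id}:X'\times X\to X\times X$ along the diagonal.
\item[(c)] Suppose that $e:Y\to X$ lies over the origin of $B$, or over the zero section of $B_G$. Then $Y\times_XX'$ is a thickening of $Y$ of length $p$, so $q^t\circ e=0$ as a correspondence mod $p$. Thus $e$ defines a map from $\F_{p,\mathrm{tr}}(Y_\alpha)$ to the two-term complex. This gives a natural extension $e^*:\wH_C(X)\to H(Y)$ of the usual pullback, compatible with the products in (b).
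\end{enumerate}

\begin{proposition}\label{P:extend}
Let $Y$ be a diagram with supports $W$ of codimension $\ge n$. Then restriction is an isomorphism
\[
\wH^{*,pn}_{W^\sharp}\big((RY)_G\big)\cong\wH^{*,pn}_{W^\sharp}\big((R^\circ Y)_G\big).
\]
\end{proposition}

\begin{proof}
Let $X$ be a term of $(RY)_G$, and let $C\subset X$ be the closed set defined by $W^\sharp\cap R_0Y$. By (a), it suffices to show that $q_*:H^{*,pn}_{C'}(X')\to H^{*,pn}_C(X)$ is bijective.

Zariski locally, $X$ is $RY_\alpha\times\A^{r-1}$. A point of $C$ of codimension $\le pn$ in $X$ therefore lies over a point of codimension $<pn$ in $R_0Y_\alpha$, which is split by Lemma \ref{L:key}. So it has one preimage in $X'$, with the same residue field. By noetherian induction, $C$ is stratified by subvarieties $S$ such that either $S'_{\mathrm{red}}\to S$ is an isomorphism or $\codim_XS>pn$. In the second case the groups $CH_{\dim X-pn}(-,*)$ of $S$ and $S'$ are zero. Thus $q_*$ is bijective on these groups for every stratum, and Theorem \ref{T:facts}(2) and the five lemma finish the proof.
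\end{proof}

A \emph{family of cycles} of codimension $n$ is a diagram $Y$ with supports $W$ of codimension $\ge n$, together with a class $z\in H^{2n,n}_W(Y)$. We write $[z]$ for its image in $H^{2n,n}(Y)$. The cycles $z_\alpha^{\times p}\times U^\circ$ on $Y_\alpha^p\times U^\circ$ are invariant under $\Z/p\times G$. By \eqref{E:fibres}, they descend to $G$-invariant cycles on the $R^\circ Y_\alpha$. These are compatible with pullback, as one checks on the \'etale cover. On that cover $W^\sharp$ becomes $W^p\times U^\circ$, which has codimension $\ge pn$. So we obtain a class
\[
N(z)\in H^{2pn,pn}_{W^\sharp}\big((R^\circ Y)_G\big).
\]

\begin{definition}
Let $\wN(z)\in\wH^{2pn,pn}_{W^\sharp}((RY)_G)$ be the unique extension of the image of $N(z)$ in $\wH$. The total power of $z$ is
\[
P(z)=e^*\wN(z)\in H^{2pn,pn}(Y_G)\subset H^{*,*}(Y)[t].
\]
\end{definition}

If $N(z)$ extends to an ordinary class $\nu$ supported on $W^\sharp$, then uniqueness gives
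\begin{equation}\label{E:nu}
P(z)=e^*\nu .
\end{equation}
For a single cycle on a single scheme, the closure of $N(z)$ is such an extension.

\begin{proposition}\label{P:product}\leavevmode
\begin{enumerate}
\item If $z$ is a family on $Y$ and $y$ is a cycle on $X\in\Sm_k$, then $P(z\times y)=P(z)\times P(y)$.
\item If $i:Z\to X$ is a closed immersion in $\Sm_k$ whose normal bundle $E$ has Chern roots $\xi_1,\dots,\xi_n$, then $P(Z)=i_*\prod_j(\xi_j^{p-1}+d)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $\nu$ be the closure of $N(y)$. On $R(Y\times X)=RY\times_BRX$, the product of the pullbacks of $\wN(z)$ and $\nu$ is supported on $(W\times|y|)^\sharp$ and extends $N(z\times y)$. So it equals $\wN(z\times y)$. Now apply $e^*$.

(2) Take $\nu=[RZ]$ in \eqref{E:nu}. We have $e^{-1}(RZ)=Z$, and the normal bundle of $RZ$ restricts on $Z$ to $E\otimes k[\epsilon]/(\epsilon^p)$. The excess intersection formula \cite[Theorem 6.3]{Ful} gives $P(Z)=i_*\prod_j\prod_{l\in\F_p^\times}(\xi_j+lt)$. The inner product is $\xi_j^{p-1}-t^{p-1}$.
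\end{proof}

\section{Definition of operations}

In this section, we apply the total power to a universal family. Let $I_n$ be the category of triples $(S,W,z)$, where $S\in\Sm_k$, the closed set $W\subset S\times\A^n$ is quasi-finite over $S$, and $z$ is a codimension $n$ cycle supported on $W$. A morphism is a map $f:S_1\to S_2$ with $f^{-1}W_2\subset W_1$ and $f^*z_2=z_1$. The schemes $S\times\A^n$ carry a tautological family $\zeta_n$.

The natural map $\hocolim_{I_n}S\to K_n$ is an equivalence of presheaves. Indeed, the sections of its source over $T$ form the nerve of the category of triples with a map $T\to S$. Pulling back to $T$ deforms this category onto the poset of pairs $(W,z)$ over $T$. For each $z\in K_n(T)$, the corresponding part of the poset has the final object $(|z|,z)$. By homotopy invariance, the diagram underlying $\zeta_n$ thus has the cohomology of $K_n$.

\begin{lemma}\label{L:compare}
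Suppose that $\theta$ assigns a class $\theta(z)\in H^{i,m}(Y)$ to each family of codimension $n$, compatibly with restriction along functors between index categories. Let $\Theta:H^{2n,n}\to H^{i,m}$ be the operation on motivic spaces defined by $\Theta(\iota_n)=\theta(\zeta_n)$. Then $\Theta([z])=\theta(z)$ for every codimension $n$ cycle $z$ on a scheme $X\in\Sm_k$.
\end{lemma}

\begin{proof}
Let $I$ be the category of triples $(V\times\Delta^r,W,y)$, where $V\subset X$ is open, $W\subset V\times\Delta^r\times\A^n$ is closed of codimension $\ge n$ in every face, and $y$ is a codimension $n$ cycle supported on $W$. Morphisms are as above, with $f$ given by an inclusion of open sets and a simplicial operator. Let $I^{\mathrm{qf}}\subset I$ be the full subcategory where $W$ is quasi-finite over $V\times\Delta^r$. Both index tautological families $y$, and the second is a restriction of $\zeta_n$.

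As before, the choices of $W$ form contractible posets. So on the small Zariski site of $X$,
\[
\hocolim_{I^{\mathrm{qf}}}V\simeq K_n(-\times\Delta^\bullet),\qquad \hocolim_IV\simeq z^n(-\times\A^n,\bullet).
\]
By Theorem \ref{T:facts}(1), Zariski descent and homotopy invariance, restriction from $I$ to $I^{\mathrm{qf}}$ is bijective on motivic cohomology. In particular, the pullback of $\iota_n$ to $I^{\mathrm{qf}}$ extends to a class $\iota$ on $I$. Its value at the object $(X\times\Delta^0,|z|\times\A^n,z\times\A^n)$ is $[z]$, by the definition of the isomorphism in Theorem \ref{T:facts}(2). The equality $\Theta(\iota)=\theta(y)$ holds on $I^{\mathrm{qf}}$, hence on $I$, hence at this object.
\end{proof}

\begin{definition}
Let $P:H^{2n,n}(-)\to H^{*,*}(-)[t]$ be the operation on motivic spaces given by $P(\iota_n)=P(\zeta_n)$. For $x$ of bidegree $(2n,n)$ and $0\le i\le n$, let $P^i(x)$ be $(-1)^{n-i}$ times the coefficient of $t^{(p-1)(n-i)}$ in $P(x)$. For $i>n$, put $P^i(x)=0$.
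\end{definition}

In other words, $P^i(x)$ is the coefficient of $d^{n-i}$. Lemma \ref{L:compare} gives $P([z])=P(z)$ for every cycle $z$ on a smooth scheme. In particular, $P(0)=0$.

\begin{proposition}
The $P^i$ are induced by morphisms $H\F_p\to\Sigma^{2i(p-1),i(p-1)}H\F_p$ in $SH(k)$, and $P^0$ is induced by the identity.
\end{proposition}

\begin{proof}
The diagonal $\Gamma\subset\PP^1\times\A^1$ is an element of $K_1(\PP^1)$ representing the class $h$ of a point. Proposition \ref{P:product}(2) gives $P(\Gamma)=h^p+hd=hd$. Product with $\Gamma$ is a functor $I_n\to I_{n+1}$, and the induced map $K_n\times\PP^1\to K_{n+1}$ classifies $\iota_n\times h$. By Proposition \ref{P:product}(1),
\[
P(\iota_n\times h)=P(\zeta_n\times\Gamma)=(P(\iota_n)\times h)\,d .
\]
Hence $P^i(\iota_n\times h)=P^i(\iota_n)\times h$ for all $i$. So the reduced classes $P^i(\iota_n)$ are compatible with the bonding maps of $H\F_p=\hocolim_n\Sigma^{-2n,-n}\Sigma^\infty K_n$. The Milnor exact sequence lifts them to a morphism of spectra.

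For $n>0$, Theorem \ref{T:facts}(3) shows that $P^0$ is multiplication by a scalar on $H^{2n,n}$. Proposition \ref{P:product}(2) for a rational point of $\PP^n$ shows that the scalar is $1$. The case $n=0$ follows by stability.
\end{proof}

We fix such morphisms. They define additive bistable operations in all bidegrees.

\section{$p$th power and instability}

In this section, we prove parts (1) and (2) of Theorem \ref{T:main} by moving from the origin of $B$ to a point where the cover is trivial.

\begin{proposition}
For every family $z$, the constant term of $P(z)$ is $[z]^p$. Consequently $P^n(\iota_n)=\iota_n^p$.
\end{proposition}

\begin{proof}
Setting $t=0$ amounts to forgetting the action of $G$. Let $\ell\subset B$ be the line $\lambda=1$. Over its point $s=0$ the cover is trivial, the fibre of $RY$ is $Y^p$, and $\delta$ is the diagonal. By homotopy invariance, $\delta^*N(z)=[z]^p$ on $Y\times\ell$. Since $B$, $U$, $\ell$ and $\ell'$ are affine spaces, (a) shows that $\wH(Y\times B)\to\wH(Y\times\ell)$ is bijective. So $\delta^*\wN(z)\in\wH(Y\times B)$ is the image of $[z]^p$. Restricting to the origin by (c) proves the first claim.

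For $n>0$, the class $[\zeta_n]$ is a multiple of $\iota_n$ by Theorem \ref{T:facts}(3). Lemma \ref{L:compare} for $\theta(z)=[z]$ shows that it acts as the identity on Chow groups, so $[\zeta_n]=\iota_n$. This gives the second claim, which is trivial for $n=0$.
\end{proof}

\begin{corollary}
If $x$ has bidegree $(i,j)$ with $n>i-j$ and $n\ge j$, then $P^n(x)=0$.
\end{corollary}

\begin{proof}
Suspend $x$ by $S^{n-i+j}\wedge\Gm^{\wedge(n-j)}$. The result has bidegree $(2n,n)$, so $P^n$ sends it to its $p$th power. This is zero, because products of reduced classes vanish on a simplicial suspension. Now use stability.
\end{proof}

\section{Jet formula and Cartan formula}

In this section, we compute $P$ on cycles. Let $Y\in\Sm_k$. For a subvariety $Z\subset Y$, write $\bar JZ$ for the closure of $JZ^{\sm}$ in $JY$.

\begin{proposition}\label{P:jets}
For a cycle $z=\sum m_jZ_j$ of codimension $n$ on $Y$, we have
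\[
P([z])=\sum_j m_j\,e^*[\bar JZ_j]\quad\text{in }\Ch^{pn}_G(Y).
\]
\end{proposition}

\begin{proof}
Let $\nu$ be the closure of $N(z)$, and let $\nu_0$ be its intersection with the divisor $R_0Y$. This is a $G$-invariant cycle of codimension $pn$ on $R_0Y$, supported on $|z|^\sharp$. By Lemma \ref{L:key}, each component of $\nu_0$ has a split generic point or is the closure $V_j$ of some $R_0Z_j^{\sm}$. To find the coefficient of $V_j$, shrink $Y$ until $z=m_jZ_j$ with $Z_j$ smooth. Then $\nu=m_j^p[RZ_j]$, so the coefficient is $m_j^p=m_j$.

Now pull back along $q:JY\times\A^1\to R_0Y$. A component with split generic point acquires multiplicity $p$ and disappears. Since schematic closure commutes with flat base change,
\begin{equation}\label{E:closure}
V_j'=\bar JZ_j\times\A^1 .
\end{equation}
So $q^*\nu_0=\sum m_j[\bar JZ_j\times\A^1]$. The map $e$ lifts equivariantly to $JY\times\{0\}$, and \eqref{E:nu} gives the formula.
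\end{proof}

Thus $P$ is additive on each $\Ch^n(Y)$. By Proposition \ref{P:product}(1) and pullback along the diagonal, it defines a ring homomorphism $\Ch^*(Y)\to\Ch^*(Y)[t]$.

\begin{proposition}\label{P:cartan}
For $x\in\Ch^n(Y)$, we have $P(x)=\sum_{i=0}^nP^i(x)\,d^{n-i}$. Hence the Cartan formula holds on $\Ch^*(Y)$.
\end{proposition}

\begin{proof}
We may assume that $x=[Z]$ for a subvariety $Z$. The coefficient of $t^j$ in $e^*[\bar JZ]$ has codimension $pn-j$ and is supported on $Z$. So it vanishes for $j>(p-1)n$. We must show that it also vanishes when $p-1$ does not divide $j$.

Let $V$ be the closure of $R_0Z^{\sm}$. By \eqref{E:closure}, $V$ is flat over the $s$-line. Its fibre at $s=0$ is $\bar JZ$, and its fibre at $s=1$ is the closure of $\Map(\mu_p,Z^{\sm})$ in $\Map(\mu_p,Y)$. The subgroup $\mu_p\subset G$ fixes the $s$-line, and acts on the latter fibre by translation of the source. Moreover
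\[
\Ch^*_{\mu_p}(Y)=\Ch^*(Y)[t]/(pt)=\Ch^*_G(Y).
\]
Homotopy invariance, applied to $\delta^*[V]\in\Ch^*_{\mu_p}(Y\times\A^1)$, gives
\begin{equation}\label{E:mu}
P([Z])=\delta^*\big[\,\overline{\Map(\mu_p,Z^{\sm})}\,\big]\quad\text{in }\Ch^*_{\mu_p}(Y).
\end{equation}
The right side is invariant under the automorphisms of $\mu_p$. These send $t$ to $lt$ for $l\in\F_p^\times$, so only powers of $t^{p-1}$ occur. The Cartan formula follows by comparing coefficients in $P(xy)=P(x)P(y)$.
\end{proof}

\section{Adem relations}

In this section, we apply $P$ twice. Write $P_t$ and $P_u$ for $P$ with variable $t$ and $u$. Regarding $P_t(x)$ as a class on $Y\times\PP^{r-1}$ with $r$ large, we can form $P_uP_t(x)\in\Ch^*(Y)[t,u]$.

\begin{lemma}\label{L:sym}
For $x\in\Ch^n(Y)$, the class $P_uP_t(x)$ is symmetric in $t$ and $u$.
\end{lemma}

\begin{proof}
Take $x=[Z]$, and put $X=JY$ and $V=\bar JZ$. In this proof, $V_G\subset X_G$ denote the terms of the Borel constructions lying over $\PP^{r-1}$. By naturality and Proposition \ref{P:jets}, $P_uP_t(x)$ is the pullback to $Y\times\PP^{r-1}$ of the equivariant class of $\bar J(V_G)\subset J(X_G)$.

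This pullback factors through the part of $J(X_G)$ lying over the constant jets of $\PP^{r-1}$, which is $(JX)_G$. Over a standard affine chart $O\subset\PP^{r-1}$, the inclusion $\bar J(V_G)\subset J(X_G)$ is $\bar JV\times JO\subset JX\times JO$. So $\bar J(V_G)$ restricts to the cycle $(\bar JV)_G$. Also, $JJZ^{\sm}$ is open and dense in $\bar JV$. Hence $P_uP_t(x)$ is the restriction to the constant maps of the $G\times G$-equivariant class of
\[
\overline{JJZ^{\sm}}\subset JJY=\Map\big(\Spec k[\epsilon_1,\epsilon_2]/(\epsilon_1^p,\epsilon_2^p),\,Y\big).
\]
Exchanging $\epsilon_1$ and $\epsilon_2$ preserves this subvariety and exchanges $t$ and $u$.
\end{proof}

\begin{theorem}
The Adem relations of Theorem \ref{T:main}(4) hold.
\end{theorem}

\begin{proof}
Let $x\in\Ch^n(Y)$, and put $c=-u^{p-1}$ and $w=(c-d)^{p-1}$. Proposition \ref{P:product}(2) gives $P_u(t)=t^p+ct=t(c-d)$, so $P_u(d)=dw$. By Proposition \ref{P:cartan},
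\[
P_uP_t(x)=\sum_{i,j}P^iP^j(x)\,c^{\,n+(p-1)j-i}(dw)^{n-j}.
\]
Take the terms with $i+j=m=a+b$, and multiply by the symmetric rational function $(cdw)^{m-n}$. Lemma \ref{L:sym} shows that $\sum_{i+j=m}P^iP^j(x)(dw)^ic^{pj}$ is symmetric in $c$ and $d$. Setting $c=1$, $d=T$ and $\varphi=T(1-T)^{p-1}$, we obtain the identity of Bullett and Macdonald:
\[
\sum_{i+j=m}P^iP^j(x)\,\varphi^i=\sum_{i+j=m}P^iP^j(x)\,(1-T)^{(p-1)i}\,T^{pj}.
\]
The function $\varphi$ is a local parameter at $T=0$, with derivative $\varphi'=(1-T)^{p-2}$ mod $p$. Multiply both sides by $\varphi^{-a-1}\varphi'$ and take residues at $T=0$. This gives
\[
P^aP^b(x)=\sum_jP^{a+b-j}P^j(x)\cdot\operatorname{Res}_{T=0}\ T^{pj-a-1}(1-T)^{(p-1)(b-j)-1}.
\]
The residue is zero for $pj>a$. Otherwise it equals $(-1)^{a+j}\binom{(p-1)(b-j)-1}{a-pj}$ in $\F_p$.
\end{proof}

\section{Specialization map}\label{S:spec}

In this section, $k$ is any field of characteristic $p$. Let $D$ be a discrete valuation ring with uniformizer $p$, residue field $k$ and fraction field $K$. For $X$ smooth and quasi-projective over $D$, there is a specialization map $\sigma:\Ch^*(X_K)\to\Ch^*(X_k)$, which commutes with pullback \cite[Section 20.3]{Ful}.

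We recall one fact about Voevodsky's operations $P^i_K$. For a subvariety $Z\subset X_K$ of codimension $n$,
\begin{equation}\label{E:brosnan}
\sum_iP^i_K([Z])\,d^{n-i}=\delta^*[\Map(\mu_p,Z)]\quad\text{in }\Ch^*_{\mu_p}(X_K)=\Ch^*(X_K)[t].
\end{equation}
This can be checked over $K(\mu_p)$, whose degree is prime to $p$. There $\Map(\mu_p,Z)=Z^p$, and \eqref{E:brosnan} is Brosnan's definition of the operations, which agrees with Voevodsky's \cite{Bro}.

\begin{proposition}
We have $\sigma\circ P^i_K=P^i\circ\sigma$ on $\Ch^*(X_K)$.
\end{proposition}

\begin{proof}
Let $\mathcal Z\subset X$ be the closure of a subvariety $Z\subset X_K$. First let $D=\Z_{(p)}$. The cover $q$, the functor $R$, the maps $\delta$ and $e$, and the action of $G$ are defined over $D$ by the same formulas. Let $B^{\mathrm{et}}$ be the open set over which $q$ is \'etale. Its special fibre is the locus $\lambda\neq0$, and its generic fibre contains $(\lambda,s)=(0,1)$. The scheme $R\mathcal Z|_{B^{\mathrm{et}}}$ is \'etale locally $\mathcal Z^p\times_DB^{\mathrm{et}}$. Its schematic closure $\mathcal V$ in $RX$ is $G$-invariant and flat over $D$.

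The cycle $[\mathcal V_k]$ is supported on $\mathcal Z_k^\sharp$ and extends $N([\mathcal Z_k])$. So $e^*[\mathcal V_k]=P(\sigma[Z])$ by \eqref{E:nu}. Over $K$, we restrict to $\mu_p$ and move from the origin to $(0,1)$, as in the proof of \eqref{E:mu}. Near that point $\mathcal V_K$ is flat over the plane, with fibre $\Map(\mu_p,Z)$. So $e^*[\mathcal V_K]$ is the class \eqref{E:brosnan}. The claim follows, since $\sigma$ commutes with $e^*$.

In general, $D$ is a filtered colimit of smooth $\Z_{(p)}$-algebras by N\'eron desingularization \cite[Section 4]{Art}. Over one of them, say $A$, we can find a smooth model $X_A$ of $X$ and a flat model of $\mathcal Z$. Then $X_A$ is smooth over $\Z_{(p)}$, and $[Z]$ is the pullback along $X\to X_A\otimes_{\Z_{(p)}}D$ of a class defined over $\mathbb Q$. Both $\sigma$ and the operations commute with pullback and with extension of scalars, so the first case applies.
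\end{proof}

For a split flag variety over $D$, the map $\sigma$ is the isomorphism matching the Schubert classes of the two fibres. This proves part (5) and completes the proof of Theorem \ref{T:main}.

\end{document}
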